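# Quantum fast-forwarding of non-commuting fermion-boson interactions via a classical drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice vibrations and cavity fields often couple to fermions through operators that do not commute. General quantum algorithms for such models have a cost polynomial in the boson cutoff $\Lambda$. The polaron transform of Apel and Şahinoğlu lowers this to $\mathrm{polylog}\,\Lambda$, but only for commuting couplings. We obtain $\mathrm{polylog}\,\Lambda$ scaling for every linear coupling of harmonic modes to one-body fermionic operators, including the multi-mode Su-Schrieffer-Heeger model that they left open. The method replaces each boson by a classical drive plus a vacuum-sized remainder, and then fast-forwards the drive without any gap assumption. For on-site couplings the cost is nearly linear in the spacetime volume, and the Hubbard-Holstein bound is a special case. Unless BQP = PSPACE, the result extends neither to two-body couplings nor to polylogarithmic dependence on the coupling strength.

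## I. Introduction

A displaced atom affects electrons in two ways. It shifts orbital energies, as in the Holstein and Fröhlich models. It also changes the amplitudes for moving between orbitals, as in the Su-Schrieffer-Heeger (SSH) [1] and Jahn-Teller models. Couplings of the first kind commute with one another, while those of the second kind generally do not.

A digital simulation restricts each bosonic mode to a finite occupation $\Lambda$, so a coupling of strength $g$ acquires a norm of order $g\sqrt\Lambda$. Tong et al. [2] combined the interaction-picture (IP) algorithm [3] with the block decomposition of Haah, Hastings, Kothari and Low (HHKL) [4]. They simulate $N$ sites of the Hubbard-Holstein model for time $t$ with $\tilde O(Ntg\sqrt\Lambda)$ gates. Their $\sqrt\Lambda$ grows linearly in time, so the bound is quadratic in $t$ even when the bosons start in the vacuum.

Apel and Şahinoğlu [5] reduced this cost to $\tilde O(Nt)$, polylogarithmic in $\Lambda$, using the polaron transform and the oscillator circuits of Jain et al. [6]. The transform displaces each oscillator by the value of the operator it couples to, so these operators must be simultaneously diagonalisable. They observe that it fails for the multi-mode SSH model and for Tavis-Cummings couplings, and they ask whether the improvement extends beyond Holstein-type interactions. More recent work on cavity and vibronic models uses product formulas or qubitisation [7,8]. To our knowledge the question has remained open.

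Our first result answers it. We simulate any linear coupling to one-body fermionic operators, in the presence of arbitrary fermion-fermion interactions, at a cost polylogarithmic in $\Lambda$ and $1/\epsilon$, nearly linear in $t$, and polynomial in the system size. We do not diagonalise the coupling. The algorithm has two ingredients.

The first ingredient is an exact splitting of the coupling into a classical drive and a remainder whose size does not depend on $\Lambda$. It uses the commuting two-mode quadratures known from joint measurement [9] and from quantum-mechanics-free subsystems [10]. Mollow's transformation [11] gives a similar splitting for a known coherent state, whereas ours holds for every input state.

The second ingredient fast-forwards the drive. Time-independent free fermions are known to be fast-forwardable [12,13], but our drive does not commute with itself at different times. We prove that its single-particle propagator can still be computed in time polylogarithmic in its amplitude. The closest methods are Levin's quadrature [14] and the frequency-independent solver of Hu and Bremer [15], which is demonstrated numerically for small systems between eigenvalue crossings. We need a worst-case bound that is polynomial in the dimension and allows arbitrarily narrow avoided crossings.

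Our second result is a cost nearly linear in $Nt$ for on-site couplings, whether or not they commute. It contains the Hubbard-Holstein bound of Ref. [5]. Table I compares the costs.

| Model | Algorithm | Gate count |
|---|---|---|
| Hubbard-Holstein, coupling $g_0$ | Polaron transform [5] | $Nt$ |
| The same, plus non-commuting on-site couplings $g$ | Method of [2] | $Nt\,(1+(g_0+g)\sqrt\Lambda)$ |
| | **This work** | $Nt\,(1+g)$ |
| Multi-mode Hubbard-SSH | IP [2,3] | $\mathrm{poly}(N)\,t\,(1+g\sqrt\Lambda)$ |
| | **This work** | $\mathrm{poly}(N)\,t\,(1+g+\lvert U\rvert)$ |

*Table I. Gate counts for $t\ge1$ and unit hopping, omitting polylogarithmic factors. $U$ is the Hubbard interaction. The non-Holstein modes are taken to share one frequency.*

Our third result shows that two natural strengthenings would imply BQP = PSPACE. One is to allow two-body coupling operators. The other is to make the dependence on $g$ polylogarithmic, as it is for Holstein couplings.

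Section II derives the splitting, and Section III gives the circuits and their costs. Section IV treats specific models and the limits of fast-forwarding, and Section V lists open problems. The appendices contain the longer proofs.

## II. Classical-drive transform for linear couplings

Consider $n$ fermionic and $m$ bosonic modes. For a Hermitian $n\times n$ matrix $A$, write $\hat A=\sum_{pq}A_{pq}c_p^\dagger c_q$ and $|A|=\sum_{pq}|A_{pq}|\ge\|\hat A\|$. We study

$$
H=H_b+\hat h_0+\sum_{k=1}^m\big(X_k\hat A_k+P_k\hat B_k\big)+V,\qquad H_b=\sum_k\omega_kb_k^\dagger b_k, \tag{1}
$$

where $b_k=(X_k+iP_k)/\sqrt2$ and $\omega_k>0$. The Hermitian matrices $h_0,A_k,B_k$ are arbitrary. The term $V$ is any fermionic Hamiltonian that has a block-encoding with rescaling factor $\alpha_V$ and gate cost $C_V$. Define

$$
G=\sum_k(|A_k|+|B_k|),\qquad
\bar\omega=\begin{cases}0&\text{if all }\omega_k\text{ are equal},\\ \max_k\omega_k&\text{otherwise.}\end{cases}
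$$

Occupations are stored in binary. To *simulate* $H$ means to map every unit vector $\psi$ with all boson occupations at most $\Lambda$ to within $\epsilon\le1/2$ of $e^{-iHt}\psi$, with ancillas reset. Here $H$ is the untruncated Hamiltonian, so $\Lambda$ constrains only the input. We count one- and two-qubit gates. The notation $\tilde O$ hides factors polylogarithmic in $\Lambda$, $1/\epsilon$, $n$, $m$ and the products of $t$ with the energy scales of $H$.

We repeatedly use Duhamel's inequality. If $U(s)$ is the propagator of a Hamiltonian $K(s)$ and $\chi(s)$ is a differentiable trial vector, then

$$
\|\chi(t)-U(t)\chi(0)\|\le\int_0^t\|i\dot\chi-K\chi\|\,ds. \tag{2}
$$

### A. Transformation in the continuum

In the interaction picture of $H_b$, the Hamiltonian is

$$
H_I(s)=\hat h_0+V+\sum_k\big[X_k\hat A_k(s)+P_k\hat B_k(s)\big],
$$

with $A_k(s)=A_k\cos\omega_ks-B_k\sin\omega_ks$ and $B_k(s)=A_k\sin\omega_ks+B_k\cos\omega_ks$. These satisfy $\sum_k(|A_k(s)|+|B_k(s)|)\le\sqrt2\,G$.

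Give each mode an ancillary oscillator $(X_k',P_k')$ in its vacuum, and set

$$
Q_k=X_k+X_k',\qquad R_k=P_k-P_k'.
$$

All the $Q_k$ and $R_k$ commute with one another. Substitution gives the identity

$$
H_I(s)=H_{\rm cl}(s)+V+\sum_k\big[-X_k'\hat A_k(s)+P_k'\hat B_k(s)\big], \tag{3}
$$

$$
H_{\rm cl}(s)=\hat h_0+\sum_k\big[Q_k\hat A_k(s)+R_k\hat B_k(s)\big].
$$

For joint eigenvalues $(q,r)$ of $(Q,R)$, the term $H_{\rm cl}$ describes free fermions in a classical field, with single-particle matrix

$$
h(s;q,r)=h_0+\sum_k\big[q_kA_k(s)+r_kB_k(s)\big]. \tag{4}
$$

The parts of Eq. (3) act on the ancillas, but their sum does not. The ancillas therefore stay in the vacuum, however highly excited the physical bosons are.

Let $[x]_\kappa$ denote $x$ clipped to $[-\kappa,\kappa]$, and define

$$
\tilde H(s)=H_{\rm cl}(s)+V+W(s),\qquad W(s)=\sum_k\big[-[X_k']_\kappa\hat A_k(s)+[P_k']_\kappa\hat B_k(s)\big]. \tag{5}
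$$

Apply Eq. (2) to $\tilde H$, using the exact solution as the trial vector. Since $\|(X'-[X']_\kappa)|0\rangle\|\le e^{-\kappa^2/2}$, and likewise for $P'$, clipping causes an error of at most $\sqrt2\,Gt\,e^{-\kappa^2/2}$. The remainder now has norm at most $\sqrt2\,\kappa G$, and $\kappa$ does not depend on $\Lambda$.

### B. Transformation on a finite grid

We use the position grid of Refs. [16,17]. Let $M$ be a power of two, $\delta=\sqrt{2\pi/M}$ and $L=M\delta$. For $-M/2\le j,l<M/2$, set

$$
X^d|j\rangle=j\delta|j\rangle,\qquad F_{lj}=M^{-1/2}e^{-2\pi ilj/M},\qquad P^d=F^{-1}X^dF.
$$

Define $Q$ and $R$ by reducing $X^d+X'^d$ and $P^d-P'^d$ modulo $L$ into $[-L/2,L/2)$.

These operators still commute exactly. Indeed, $e^{-i\delta R}$ maps $|j,j'\rangle$ to $|j+1,j'-1\rangle$, which preserves $j+j'$ modulo $M$. The addition $|j,j'\rangle\mapsto|j,j+j'\rangle$, followed by $F$ on the first register, diagonalises both. From now on $\tilde H$ means Eq. (5) with these finite matrices.

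To relate the grid to the continuum, identify the Fock state $|\nu\rangle$ with the Hermite function $\varphi_\nu$. Let $\mathcal Sf=\sqrt\delta\sum_jf(j\delta)|j\rangle$ be the sampling map. Appendix A proves the following, with absolute constants $c,C>0$ and $\eta=Ce^{-cM}$. If $M\ge C\Lambda'$, there is an isometry $\mathcal E$ on occupations $\nu\le\Lambda'$, within $\eta$ of $\mathcal S$, such that for $Y\in\{X,P\}$:

- **(E1)** $\|(Y^d\mathcal E-\mathcal EY)\phi\|\le\eta\|\phi\|$ if $\phi$ has occupation below $\Lambda'$.
- **(E2)** $\|\mathbf 1(|Y^d|\ge L/4)\,\mathcal E\|\le\eta$.
- **(E3)** $\|(Y^d-[Y^d]_\kappa)\mathcal E|0\rangle\|\le Ce^{-\kappa^2/4}+\eta$.
- **(E4)** $\|(e^{-iaX^d}P^de^{iaX^d}-P^d-a)\mathcal E\|\le\eta$ for real $|a|\le L/4$.

Next let $\beta=1/t+|h_0|+\alpha_V+2G$, and take an integer $J\ge\Lambda+60\beta^2t^2$. Let $\psi_J(s)$ be the Dyson series of $H_I$ applied to $\psi$ and truncated at order $J$. Its occupations are below $\Lambda'=\Lambda+J+1$, and Appendix A shows that

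$$
\int_0^t\|i\dot\psi_J-H_I\psi_J\|\,ds\le J2^{-J}. \tag{6}
$$

By Eq. (2), $e^{-iH_bs}\psi_J(s)$ is within $J2^{-J}$ of $e^{-iHs}\psi$ for $s\le t$. In particular $\|\psi_J(s)\|\le2$.

Take the trial vector $\chi(s)=\mathcal E^{\otimes m}\psi_J(s)\otimes(\mathcal E|0\rangle)^{\otimes m}$. In $\tilde H$, the operator multiplying $\hat A_k(s)$ is

$$
Q-[X'^d]_\kappa=X^d+(Q-X^d-X'^d)+(X'^d-[X'^d]_\kappa).
$$

On $\chi$, the first term acts as $X$ by (E1), and the last is small by (E3). The middle term has norm at most $L$ and vanishes when $|X^d|,|X'^d|<L/4$, so it is small by (E2). The momentum terms are treated in the same way. The propagator $\tilde U$ of $\tilde H$ therefore satisfies

$$
\|\tilde U(t)\chi(0)-\chi(t)\|\le J2^{-J}+O\big(Gt\,(L\eta+e^{-\kappa^2/4})\big). \tag{7}
$$

The right side is at most $\epsilon/8$ for suitable

$$
J=O\big(\Lambda+\beta^2t^2+\log(1/\epsilon)\big),\qquad\kappa=O\big(\sqrt{\log(\beta t/\epsilon)}\big),
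$$

and any $M$ above a large enough multiple of $\Lambda'$.

### C. Fast-forwarding the classical drive

The amplitudes $q,r$ in Eq. (4) can be of order $\sqrt M$. The following statement, proved in Appendix B, makes the cost of the drive polynomial in their bit length.

**Proposition.** *Let $h(s)$ be a polynomial of degree $d$ with Hermitian $n\times n$ coefficients. Suppose the real and imaginary parts of all entries have at most $\ell$ binary digits on either side of the point. Let $i\dot u=h(s)u$ with $u(0)=\mathbb 1$. A deterministic classical algorithm computes $u(1)$ to error $\epsilon'$ in time $\mathrm{poly}(n,d,\ell,\log(1/\epsilon'))$.*

The reason is that the eigenvalues of $h$ collide at no more than $dn(n-1)$ complex times, however large $h$ is. Away from those times, every solution is a sum of $n$ explicit phases with slowly varying amplitudes. The step size can then be proportional to the distance from the nearest collision.

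To apply the Proposition to Eq. (4), take an interval of length at most $2\pi/\max_k\omega_k$ and rescale it to $[0,1]$. Replace the sines and cosines by Taylor polynomials, and round the coefficients. By Eq. (2), degree and bit length $O(\log(nM\beta t/\epsilon'))$ give error $\epsilon'$. The propagator on this interval thus costs $\tilde O(m\,\mathrm{poly}(n))$ bit operations.

If all frequencies are equal, $h$ has period $T=2\pi/\omega$. Then $u(s)=u(s-aT)\,u(T)^a$ with $a=\lfloor s/T\rfloor$. Repeated squaring, with $O(\log(a+2))$ additional digits, gives the same cost for intervals of any length.

## III. Quantum circuits and asymptotic cost

We use two published subroutines.

*Hermite transform* [6]. For any dimension $\Lambda''$ and error $\epsilon'$, a circuit of $\mathrm{polylog}(\Lambda''/\epsilon')$ gates implements $\mathcal S$ on the first $\Lambda''$ Fock states to error $\epsilon'$. Its grid size satisfies $\Lambda''\le M\le\mathrm{poly}(\Lambda''/\epsilon')$. We choose $\Lambda''$ large enough to meet the lower bound on $M$ in Section II B.

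*Truncated Dyson series* [3]. Suppose $K(s)/\alpha$ has a block-encoding controlled on a time register, on an interval of length $\tau\le1/(2\alpha)$. Then $O(\log(1/\epsilon'))$ calls implement its propagator to error $\epsilon'$. The time register has size logarithmic in $1/\epsilon'$ and $\tau^2\max\|\dot K\|$. The additional gate count is linear in the number of ancillas, up to polylogarithmic factors.

The algorithm has four steps:

1. Add the ancillary vacua and apply the Hermite transform to all oscillators.
2. Apply $\tilde U(t)$.
3. Undo the Hermite transforms.
4. Apply $e^{-iH_bt}$, which is a product of single-qubit phases.

By Eqs. (6) and (7), this simulates $H$ if each step has error at most $\epsilon/8$. Steps 1, 3 and 4 cost $\tilde O(m)$ gates, so it remains to implement step 2.

### A. Circuits for general one-body couplings

Let $\Gamma(u)$ be the action of a single-particle unitary $u$ on Fock space. The propagator of $H_{\rm cl}$ is

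$$
U_{\rm cl}(s,s_0)=\sum_{q,r}|q,r\rangle\langle q,r|\otimes\Gamma\big(u(s,s_0;q,r)\big).
$$

To apply it, diagonalise $(Q,R)$ and run the algorithm of Section II C reversibly on the registers holding $q,r,s$. Factor the output into $O(n^2)$ Givens rotations and phases, apply the corresponding fermionic gates [18], and uncompute. Givens factorisation is backward stable, and $\|\Gamma(u)-\Gamma(u')\|\le n\|u-u'\|$ for unitaries. Logarithmically many digits therefore suffice, and the cost is $\tilde O(m\,\mathrm{poly}(n))$.

The remainder $W(s)$ is a sum of $O(mn^2)$ terms of total weight at most $2\kappa G$. Each term is a product of a sine or cosine, a clipped quadrature divided by $\kappa$, and some $c_p^\dagger c_q$. The first two factors are diagonal contractions, after a Fourier transform in the case of momentum. A linear combination of their block-encodings gives $V+W(s)$ with rescaling factor $\alpha=\alpha_V+2\kappa G$.

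Divide $[0,t]$ into $1+\lfloor(2\alpha+\bar\omega)t\rfloor$ equal segments. On the segment $[s_0,s_1]$, apply the truncated Dyson series to

$$
K(s)=U_{\rm cl}(s,s_0)^\dagger\,\big(V+W(s)\big)\,U_{\rm cl}(s,s_0),
$$

and then apply $U_{\rm cl}(s_1,s_0)$. Since $\|\dot K\|\le2\alpha\|H_{\rm cl}\|+\|\dot W\|$, the time register has logarithmic size. Dividing the error among all calls adds only polylogarithmic factors. This proves our first result.

**Result 1.** *Every Hamiltonian of the form (1) can be simulated with*

$$
\tilde O\Big(\big[1+(\alpha_V+G+\bar\omega)t\big]\big[C_V+m\,\mathrm{poly}(n)\big]\Big) \tag{8}
$$

*gates. The dependence on $\Lambda$, $1/\epsilon$ and $|h_0|$ is polylogarithmic.*

### B. Circuits for on-site couplings

Now take $N$ sites on a lattice of fixed dimension, each with $O(1)$ fermionic and bosonic modes. Let $H=\sum_iH_i+V$, where $V$ consists of $O(1)$ even, finite-range fermionic terms per site, each of norm at most one. Let

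$$
H_i=\omega_0a_i^\dagger a_i+g_0(a_i+a_i^\dagger)(\hat n_i-1)+H_i^f+\sum_{k\in i}\big(\omega_kb_k^\dagger b_k+X_k\mathsf A_k+P_k\mathsf B_k\big). \tag{9}
$$

Here $a_i$ is a Holstein mode and $\hat n_i$ counts the fermions on site $i$. The operators $H_i^f,\mathsf A_k,\mathsf B_k$ are arbitrary Hermitian fermionic operators on that site which commute with $\hat n_i$. We assume $\|\mathsf A_k\|,\|\mathsf B_k\|\le g$. The quantity $\bar\omega$ refers only to the modes $b_k$.

Sections II A and II B used only norm bounds on the fermionic operators. They therefore apply here, with $\beta$ equal to $1/t$ plus twice the sum of all those norms. We split the modes $b_k$ as in Eq. (5) and put $H_i^f$ into $H_{\rm cl}$. The drive now acts on each site separately. Applying the Proposition in each sector of fixed $\hat n_i$, which has constant dimension, implements its propagator with $\tilde O(1)$ gates per site.

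For the Holstein mode we use conditional displacements, following Ref. [5]. Put $\hat v=\sqrt2g_0(\hat n_i-1)$ and

$$
\xi=\frac{\sin\omega_0s}{\omega_0},\qquad\zeta=\frac{1-\cos\omega_0s}{\omega_0},\qquad\theta=\int_0^s\xi\dot\zeta\,ds'.
$$

On the grid, its interaction-picture coupling is $\hat v(\dot\xi X^d+\dot\zeta P^d)$. The unitary $D(s)=e^{-i\xi\hat vX^d}e^{-i\zeta\hat vP^d}e^{i\theta\hat v^2}$ costs $\tilde O(1)$ gates and has generator

$$
i\dot DD^\dagger=\hat v(\dot\xi X^d+\dot\zeta P^d)+\dot\zeta\hat v\big(e^{-i\xi\hat vX^d}P^de^{i\xi\hat vX^d}-P^d-\xi\hat v\big).
$$

We use this generator in $\tilde H$ in place of the Holstein coupling. Since $|\xi|\le t$, choosing $L\ge4t\|\hat v\|$ lets us apply (E4). The additional error in Eq. (7) is $O(Nt\|\hat v\|\eta)$, which is negligible for our choice of $M$. Moreover, $D(s)$ involves the fermions only through $\hat n_i$, so it commutes with $H_{\rm cl}$.

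Divide the evolution into segments of length $\tau=O(1/(1+\kappa g+\bar\omega))$. On each segment, pass to the interaction picture of the on-site propagators just constructed. This preserves supports and norms. What remains is a finite-range Hamiltonian whose terms have norm $O(1+\kappa g)$ and block-encodings of cost $\tilde O(1)$.

The HHKL decomposition [4] applies to time-dependent finite-range terms of norm $O(1/\tau)$, whatever the local dimension. It approximates the evolution over time $\tau$, to error $\epsilon'$, by $O(N)$ forward and backward evolutions on blocks of $\mathrm{polylog}(N/\epsilon')$ sites. The truncated Dyson series implements each block with $\tilde O(1)$ gates. The Bravyi-Kitaev encoding [19] handles fermionic signs with logarithmic overhead. This proves our second result.

**Result 2.** *The lattice model (9) can be simulated with*

$$
\tilde O\big(N[1+(1+g+\bar\omega)t]\big) \tag{10}
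$$

*gates. The dependence on $\Lambda$, $1/\epsilon$, $g_0$, $\omega_0$ and $\|H_i^f\|$ is polylogarithmic.*

Omitting the modes $b_k$ recovers the Hubbard-Holstein bound of Ref. [5], up to polylogarithmic factors.

### C. Remarks on the cost

The polynomial in $n$ in Eq. (8) has high degree, and we have not optimised it. For inter-site couplings, earlier algorithms remain preferable when $\Lambda$ is a small power of the system size. Result 2 has no such overhead.

The classical drive is not an artefact of our method. On a coherent state with mean quadratures $(q,r)$, the operators $X_k-q_k$ and $P_k-r_k$ produce vectors of norm $1/\sqrt2$. By Eq. (2), the fermions then follow $\hat h(s;q,r)+V$ up to error $Gt$. Scaling the couplings down and $(q,r)$ up leaves the drive unchanged and makes this error arbitrarily small. The bosonic problem thus contains the classically driven one, and Eq. (5) gives the reduction in the other direction.

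## IV. Fast-forwarding in specific models

### A. Multi-mode SSH model

Place one phonon on each bond $e=\langle i,j\rangle$ of a lattice of bounded degree, and let $T_e=\sum_\sigma(c_{i\sigma}^\dagger c_{j\sigma}+\text{h.c.})$. The Hubbard-SSH Hamiltonian is

$$
H=\sum_e\big[-t_hT_e+g(b_e+b_e^\dagger)T_e+\omega b_e^\dagger b_e\big]+U\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow}.
$$

The case left open in Ref. [5] is the chain with $U=0$. Here $G=O(Ng)$, $\alpha_V=O(N|U|)$ and $\bar\omega=0$. Result 1 gives $\tilde O(\mathrm{poly}(N)[1+(g+|U|)t])$ gates in any dimension, polylogarithmic in $\Lambda$, $t_h$ and $\omega$. Dispersive phonons and long-range couplings also have the form (1) when written in normal modes.

### B. Jahn-Teller-Hubbard model

Give each site two orbitals, with orbital pseudospin $\boldsymbol\tau_i$. Two degenerate modes couple through $g(X_{i,1}\tau_i^z+X_{i,2}\tau_i^x)$, and a breathing mode couples to $\hat n_i$. Because $\tau^z$ and $\tau^x$ do not commute, the polaron transform does not apply. The model has the form (9) with $\bar\omega=0$, so it costs $\tilde O(N[1+(1+g)t])$ gates. Hubbard and Hund terms of any strength can be included in $H_i^f$.

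### C. Tavis-Cummings and spin-boson models

A spin is one fermion in two modes, and every single-spin operator is then one-body. Equation (1) thus covers $N$ spins coupled to $m$ modes with arbitrary rotating and counter-rotating amplitudes. No conserved excitation number is needed. The matrix (4) consists of $2\times2$ blocks, so the second bracket of Eq. (8) becomes $C_V+mN$.

### D. Models that cannot be fast-forwarded

Atia and Aharonov [12] showed that exponential fast-forwarding of all sparse Hamiltonians would imply BQP = PSPACE. Appendix C carries this type of argument over to fermion-boson couplings. Circuits are required to be constructible in polynomial time.

**Result 3.** *Either of the following simulators, at error $1/100$, would imply BQP = PSPACE.*

*(a) A simulator with $\mathrm{poly}(n,\log\Lambda)$ gates for $H=b^\dagger b+(b+b^\dagger)\mathsf A$ at $t=\pi/2$. Here $\mathsf A$ is a number-conserving two-body operator whose coefficients have absolute sum at most one.*

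*(b) A simulator with $\mathrm{poly}(n,m,\log G,\log\omega,\log|h_0|)$ gates for Eq. (1), with $V=0$, a common frequency $\omega$, $t=1$ and the bosons initially in the vacuum.*

In case (b), Result 1 already meets every requirement except the one on $G$.

## V. Conclusions and outlook

Polylogarithmic dependence on the boson cutoff does not require commuting couplings. A linearly coupled harmonic mode acts as a classical drive together with vacuum-sized fluctuations, and the drive can be fast-forwarded whenever it is one-body or on-site.

The main open problem is the dependence on system size in Eq. (8). Applying the drive takes only $O(n^2)$ rotations, and the remaining overhead is the classical computation of their angles. We also do not know whether Result 3(b) holds for the SSH chain itself, or whether the linear dependence on $\bar\omega$ is necessary. Finally, Eq. (3) relies on linearity, so unbounded anharmonic terms will need a different idea.

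## Appendix A: Truncation and discretisation

### 1. Proof of Eq. (6)

On vectors with all occupations at most $\nu$, the operators $X_k$ and $P_k$ have norm at most $\sqrt{2(\nu+1)}$. Hence $H_I$ has norm at most $\beta\sqrt{\nu+1}$ there, and it raises each occupation by at most one. For $J\ge\Lambda+60\beta^2t^2$, the Dyson term of order $J$ therefore obeys

$$
\|\psi^{(J)}(s)\|\le\frac{(\beta t)^J(2J)^{J/2}}{J!}\le\big(e\beta t\sqrt{2/J}\big)^J\le2^{-J}.
$$

Since $i\dot\psi_J-H_I\psi_J=-H_I\psi^{(J)}$, the integral in Eq. (6) is at most $\beta t\sqrt{2J+1}\,2^{-J}\le J2^{-J}$.

### 2. Proof of (E1)–(E4)

Estimates of this kind go back to Ref. [16]. We derive the forms needed here. The Hermite functions have the generating function

$$
\sum_\nu\varphi_\nu(x)\frac{w^\nu}{\sqrt{\nu!}}=\pi^{-1/4}e^{-x^2/2+\sqrt2xw-w^2/2}.
$$

Cauchy's estimate on $|w|=\sqrt\nu$, together with $\sqrt2|xw|\le x^2/4+2|w|^2$, gives

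$$
|\varphi_\nu(x)|\le e^{5\nu/2-x^2/4}. \tag{A1}
$$

Write $\approx$ for equality up to $\mathrm{poly}(M)\,e^{5\Lambda'-c'M}$, with an absolute constant $c'>0$. Such errors are at most $\eta$ when $M\ge C\Lambda'$. The polynomial factor lets us check each claim on basis vectors.

Poisson summation gives

$$
\delta\sum_{j\in\mathbb Z}\varphi_\mu(j\delta)\varphi_\nu(j\delta)=\sum_{l\in\mathbb Z}\int\varphi_\mu\varphi_\nu e^{-ilLx}\,dx.
$$

The Fourier transform of $\varphi_\nu$ is $(-i)^\nu\varphi_\nu$. By the convolution theorem and Eq. (A1), the $l$th term is $O(e^{5\Lambda'-l^2L^2/8})$. Points outside the grid are negligible by Eq. (A1). Since $L^2=2\pi M$, we obtain $\mathcal S^\dagger\mathcal S\approx\mathbb 1$ on occupations $\nu\le\Lambda'$. Define $\mathcal E=\mathcal S(\mathcal S^\dagger\mathcal S)^{-1/2}\approx\mathcal S$.

Let $f=e^{iax}\varphi_\nu$, with $|a|\le L/4$ and $\nu\le\Lambda'+1$, and let $\check f(p)=(-i)^\nu\varphi_\nu(p-a)$ be its Fourier transform. Poisson summation also gives

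$$
M^{-1/2}\sum_{j\in\mathbb Z}f(j\delta)e^{-ipj\delta}=\sum_{l\in\mathbb Z}\check f(p+lL).
$$

For $|x|\ge L/2$, both $f(x)$ and $\check f(x)$ are bounded by $e^{5\nu/2-x^2/16}$. Hence $F\mathcal Sf\approx\mathcal S\check f$.

For $\nu\le\Lambda'$, the derivative $f'$ is a combination of three such functions. It follows that

$$
P^d\mathcal Sf\approx\mathcal S(-if')=e^{iaX^d}\mathcal S(a+P)\varphi_\nu.
$$

Taking $a=0$ proves (E1) for $P$, and general $a$ then gives (E4). For $X$, (E1) follows from the exact identity $X^d\mathcal S=\mathcal SX$.

For $X$, (E2) follows from Eq. (A1), and (E3) follows from

$$
\delta\sum_{|j\delta|>\kappa}(j\delta)^2e^{-(j\delta)^2}=O(e^{-\kappa^2/2}).
$$

The relation $F\mathcal S\varphi_\nu\approx(-i)^\nu\mathcal S\varphi_\nu$ transfers both to $P$.

## Appendix B: Computing the propagator of a strong drive

We prove the Proposition. Symbols introduced here are local to this appendix, and "polynomial" means polynomial in $n,d,\ell,\log(1/\epsilon')$. The case $n=1$ is a scalar integral, so assume $n\ge2$.

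We use two standard facts. The roots of a rational polynomial can be approximated in time polynomial in its size and the number of digits requested [20]. A consistent rational linear system can be solved exactly in polynomial time [21].

### 1. Locating eigenvalue collisions

Let $\mu_j(z)$ be the eigenvalues of $h(z)$ for complex $z$. The discriminant $\Delta(z)=\prod_{j<k}(\mu_j-\mu_k)^2$ is a rational polynomial of degree at most $D=dn(n-1)$. It is computable in polynomial time.

We may assume $\Delta\not\equiv0$. Indeed, the discriminant of $h(0)+\gamma\,\mathrm{diag}(1,\dots,n)$ is a nonzero polynomial in $\gamma$ of degree $n(n-1)$. Among any $n^2$ dyadic values in $(0,\epsilon'/4n]$, at least one is not a root. Adding the corresponding perturbation to $h$ changes $u(1)$ by at most $\epsilon'/4$.

Let $\lambda\ge2$ bound $\|h(z)\|$ on $|z|\le2$, with $\log\lambda$ polynomial. Let $\rho$ be the largest power of two not exceeding $\epsilon'/(32(D+1)\lambda)$.

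Suppose $|z|\le2$ and $z$ is at distance at least $\rho$ from every zero of $\Delta$. Then $|\Delta(z)|\ge|\Delta_0|\rho^D$, where $\Delta_0$ is the leading coefficient. Every gap is at most $2\lambda$, so every squared gap is at least $|\Delta_0|\rho^D(2\lambda)^{-n^2}$. The spectral projectors are $\Pi_j=\prod_{k\ne j}(h-\mu_k)/(\mu_j-\mu_k)$. We can therefore compute a polynomially bounded integer $K\ge1$ such that, at all these points,

$$
e^{-K}\le|\mu_j-\mu_k|\le e^K\quad(j\ne k),\qquad\|\Pi_j\|\le e^K. \tag{B1}
$$

### 2. Slowly varying amplitudes

Suppose (B1) holds on a disc $|z-s_0|\le r_0$ with real centre. Then $\mu_j$ and $\Pi_j$ are holomorphic on the disc. Order the $\mu_j$ increasingly on its real diameter, and put

$$
r_1=\frac{r_0}{8K},\qquad r_2=\frac{r_1}{256n^2}.
$$

We show that there are holomorphic vectors $f_1,\dots,f_n$ on $|z-s_0|\le r_2/2$ with

$$
if_j'=(h-\mu_j)f_j,\qquad\|f_j\|\le3,\qquad\big\|[f_1(s_0),\dots,f_n(s_0)]^{-1}\big\|\le2. \tag{B2}
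$$

The functions $e^{-i\int\mu_j}f_j$ are then a basis of exact solutions.

*The gaps stay nearly real.* For $k>j$, consider $\log[(\mu_k-\mu_j)(z)/(\mu_k-\mu_j)(s_0)]$. It vanishes at $s_0$ and has real part at most $2K$. On $|z-s_0|\le r_1$, the Borel-Carathéodory inequality bounds its modulus by $4Kr_1/(r_0-r_1)\le4/7$. On that disc, therefore,

$$
|\arg(\mu_k-\mu_j)|<\pi/4. \tag{B3}
$$

*The projectors stay bounded.* The function $\log\|\Pi_j\|$ is subharmonic and at most $K$. It vanishes on the real diameter, where $h$ is Hermitian. Put $w=(z-s_0)/r_0$. The maximum principle on each half-disc gives

$$
\log\|\Pi_j(z)\|\le\frac{2K}{\pi}\Big|\arg\frac{1+w}{1-w}\Big|\le2K|w|\qquad(|w|\le1/8).
$$

Thus $\|\Pi_j\|\le2$ within radius $r_1$. Cauchy's estimate gives $\|\Pi_j'\|\le4/r_1$ within radius $r_1/2$.

*The adiabatic frame.* Following Kato [22], let $\mathcal K=\sum_j\Pi_j'\Pi_j$, which satisfies $[\mathcal K,\Pi_j]=\Pi_j'$. Solve $T'=\mathcal KT$, with $T(s_0)$ a unitary matrix of eigenvectors. Then $T^{-1}hT=\mathrm{diag}(\mu_j)$. Within radius $r_2$ we have $\|\mathcal K\|\le8n/r_1$, so $\|T^{\pm1}\|\le2$. The matrix $\mathcal B=T^{-1}T'$ hence has norm at most $32n/r_1$.

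Writing $f_j=Tv$, the differential equation in (B2) becomes

$$
v_a'=-i(\mu_a-\mu_j)v_a-(\mathcal Bv)_a.
$$

*A bounded solution.* We use a complex form of Levinson's integral equation [23] on the diamond $|\mathrm{Re}(z-s_0)|+|\mathrm{Im}\,z|\le r_2$. Set $z_a=s_0+ir_2$ for $a>j$ and $z_a=s_0-ir_2$ for $a\le j$. Consider

$$
v_a(z)=\delta_{aj}-\int_{z_a}^z\exp\Big(-i\int_{z'}^z(\mu_a-\mu_j)\Big)(\mathcal Bv)_a(z')\,dz', \tag{B4}
$$

with straight integration paths.

For $a>j$, the path points within $\pi/4$ of straight down. By (B3), $\mathrm{Im}\int_{z'}^z(\mu_a-\mu_j)\le0$, so the exponential has modulus at most one. For $a<j$, both the direction and the sign of the gap are reversed, and the same bound holds. For $a=j$ the exponential equals one.

Work with vector functions that are continuous on the diamond and holomorphic inside, in the supremum of the Euclidean norm. The integral operator in (B4) has norm at most

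$$
\sqrt n\cdot2r_2\cdot\frac{32n}{r_1}=\frac1{4\sqrt n}.
$$

So (B4) has a solution with $\|v-e_j\|\le1/(3\sqrt n)$, where $e_j$ is the $j$th unit vector. Differentiating (B4) gives the required equation. The matrix of these $n$ solutions is within $1/3$ of the identity. The interior of the diamond contains the disc of radius $r_2/2$, so (B2) follows.

### 3. One step by least squares

Let $\sigma\le\min(1,r_2/16)$ and write $s=s_0+\sigma x$ with $x\in[0,1]$. As functions of $x$, the $\mu_j$ and $f_j$ are holomorphic on $|x|\le8$, where they are bounded by $\lambda$ and $3$. The algorithm uses only the existence of the $f_j$.

Choose a degree $J$. Compute the ordered eigenvalues at the points $x=0,1/J,\dots,1$ to error $12^{-J}$, and interpolate them by real rational polynomials $\tilde\mu_j$. By Cauchy's estimate, exact interpolation has error at most $\lambda7^{-J-1}$. Errors at the nodes are amplified by at most $\sum_kJ^J/(k!(J-k)!)\le(2e)^J$. Hence $|\tilde\mu_j-\mu_j|\le2\lambda2^{-J}$ on $[0,1]$.

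For each unit vector $e_a$, minimise

$$
\mathcal Q=\Big\|\sum_jp_j(0)-e_a\Big\|^2+\sum_j\int_0^1\big\|ip_j'-\sigma(h-\tilde\mu_j)p_j\big\|^2dx
$$

over vector polynomials $p_1,\dots,p_n$ of degree at most $J$. This is a rational least-squares problem with $n^2(J+1)$ complex unknowns. Its normal equations yield an exact minimiser in polynomial time.

To bound the minimum, write $e_a=\sum_jc_jf_j(s_0)$, where $\|c\|\le2$ by (B2). Take $p_j$ to be $c_j$ times the degree-$J$ Taylor polynomial of $f_j$. On $[0,1]$, the Taylor remainder and its derivative are at most $2^{-J}$. This choice gives $\mathcal Q=O(\lambda^24^{-J})$.

From the computed minimiser, form

$$
y(x)=\sum_j\exp\Big(-i\sigma\int_0^x\tilde\mu_j\Big)\,p_j(x).
$$

The phases have modulus one. By Eq. (2) and the Cauchy-Schwarz inequality, $y(1)$ is within $(1+\sqrt n)\sqrt{\mathcal Q}$ of the $a$th column of the step propagator. The phase angles are rationals of polynomial length, so $y(1)$ can be evaluated in polynomial time. We obtain the step propagator to error $O(n\lambda2^{-J})$.

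### 4. Counting the steps

Approximate the real parts of the zeros of $\Delta$ to within $\rho$. Let $\varrho(s)$ be the distance from $s$ to these approximations, capped at one. Start at $s_0=0$ and advance as follows, shortening the last step so that it ends at $1$.

- If $\varrho(s_0)<4\rho$, advance by $\rho$ and use the identity matrix. This happens at most $8D$ times, with total error at most $8D\lambda\rho\le\epsilon'/4$.
- Otherwise put $r_0=\varrho(s_0)/4$. The disc of this radius stays at distance at least $\rho$ from all zeros, so (B1) holds on it. Take a least-squares step, with $\sigma$ the largest power of two not exceeding $r_2/16$.

A full step of the second kind has $\sigma\ge\varrho(s_0)/(2^{18}Kn^2)$, and $\varrho$ stays within a factor of two of $\varrho(s_0)$ along it. It therefore contributes at least $1/(2^{19}Kn^2)$ to

$$
\int_{\{s\in[0,1]\,:\,\varrho(s)\ge\rho\}}\frac{ds}{\varrho(s)}\le1+2D\ln(1/\rho).
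$$

The number of steps is thus $S=O(Kn^2[1+D\log(1/\rho)])$, which is polynomial. All endpoints are dyadic numbers of polynomial length.

Choose $J=O(\log(Sn\lambda/\epsilon'))$ so that each least-squares step has error at most $\epsilon'/(8S)$. The product of the step matrices is then within $\epsilon'$ of $u(1)$. This proves the Proposition.

## Appendix C: Proof of Result 3

### 1. A two-body Hamiltonian that is hard to fast-forward

Given a reversible circuit $f$, an input $x$ and an integer $T\ge1$ in binary, computing the iterate $f^T(x)$ is PSPACE-hard [24].

Attach an $\ell$-bit counter, initially zero. Let $f'$ apply $f$ if the counter is below $T$, and then increment the counter modulo $2^\ell$. Write $f'$ as a polynomial-size Toffoli circuit whose ancillas are restored at the end.

Encode each bit by one fermion in two modes. A further fermion, the clock, moves on a graph built from Feynman's switches [25]. Each Toffoli gate takes five moves:

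1. Branch on the first control.
2. Branch on the second control.
3. Flip the target if on the branch $11$.
4. Merge the branches of the second control.
5. Merge the branches of the first control.

The last gate leads back to the first.

An edge $e=(v,w)$ carries a single-bit operator $O_e$, which is a projector, a bit flip or the identity. Each of these is one-body. With $Y_e=c_v^\dagger c_w+c_w^\dagger c_v$, the Hamiltonian

$$
H_{\rm w}=\sum_eY_eO_e
$$

is two-body and number-conserving.

Every reachable configuration has exactly one forward and one backward move. Thus $H_{\rm w}$ acts as the adjacency matrix of a cycle. Its length is at least $S2^\ell$, where $S$ is the number of moves in one pass through $f'$.

Take $\tau=(100ST)^2$ and choose $\ell$ so that $2^\ell\ge100\tau$. A polynomial $\ell$ suffices, because $S$ grows only polynomially with $\ell$. On the cycle, the Taylor series of $e^{-i\tau H_{\rm w}}$ is negligible beyond order $20\tau$. Up to negligible error, the amplitude at displacement $j$ is therefore its value on the infinite line, $(-i)^jJ_j(2\tau)$, where $J_j$ is the Bessel function.

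Landau's bound $|J_j(y)|\le y^{-1/3}$ [26] gives probability at most $0.03$ for $|j|\le ST$. By symmetry, $ST<j\le20\tau$ has probability at least $0.48$.

After measuring, undo the moves of the current pass classically. The outcomes just described are recognised by a counter value in $[T,2^{\ell-1})$, and their data register holds $f^T(x)$. If the evolved state is prepared to error $1/50$, we obtain the right answer with probability above $0.45$ and a wrong one with probability below $0.03$. Preparing this state in polynomial time would therefore imply BQP = PSPACE.

### 2. Two-body couplings

For a power of two $w$, take

$$
H=b^\dagger b+\frac{\tau}{2w}(b+b^\dagger)H_{\rm w},\qquad\chi=\frac1{\sqrt w}\sum_{\nu=w^2}^{w^2+w-1}|\nu\rangle.
$$

The state $\chi$ is prepared by single-qubit gates. Both $(b-w)\chi$ and $(b^\dagger-w)\chi$ have norm $O(\sqrt w)$, the main contribution coming from the two ends of the sum.

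Let $\phi$ be the initial fermionic configuration. In the interaction picture, the trial vector $e^{-i\tau H_{\rm w}\sin s}\phi\otimes\chi$ has residual $O(\tau\|H_{\rm w}\|/\sqrt w)$. By Eq. (2), evolution to $t=\pi/2$ applies $e^{-i\tau H_{\rm w}}$ to error $1/100$ for some $w$ of polynomial bit length. We may also take $w$ large enough that the coupling coefficients have absolute sum at most one. Since $\Lambda\le2w^2$, this proves (a).

### 3. Strong one-body couplings

Work in the sector with one clock fermion and one fermion per bit, which all the operators below preserve. There $Y_e^2$ and $O_e^2$ agree with one-body operators. Since $Y_e$ commutes with $O_e$,

$$
\tau H_{\rm w}=\hat h_0-\sum_e\hat A_e^2,\qquad\hat A_e=\sqrt{\tau/2}\,(Y_e-O_e),\qquad\hat h_0=\frac\tau2\sum_e(Y_e^2+O_e^2).
$$

Give each edge a bosonic mode, put $\Sigma=\sum_eb_e^\dagger\hat A_e$, and take

$$
H=\omega\sum_eb_e^\dagger b_e+\sqrt\omega\,(\Sigma+\Sigma^\dagger)+\hat h_0.
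$$

This has the form (1) with $V=0$. Following second-order perturbation theory, define

$$
\Phi(s)=e^{-is\tau H_{\rm w}}\phi\otimes|0\rangle,\qquad\Psi(s)=\Big(1-\frac{\Sigma}{\sqrt\omega}+\frac{\Sigma^2}{2\omega}\Big)\Phi(s).
$$

In $H\Psi$, the terms of order $\sqrt\omega$ cancel, and so do the two-boson terms of order one. What remains at order one is $(\hat h_0-\Sigma^\dagger\Sigma)\Phi=\tau H_{\rm w}\Phi$.

Only states with at most three bosons occur in this calculation. Hence both $\|i\dot\Psi-H\Psi\|$ and $\|\Psi-\Phi\|$ are at most $\mathrm{poly}(\tau,S)/\sqrt\omega$.

Choose $\omega=\mathrm{poly}(\tau,S)$ large enough. By Eq. (2), $e^{-iH}\Phi(0)$ is then within $1/100$ of $\Phi(1)$. The quantities $\log G$, $\log\omega$ and $\log|h_0|$ are all polynomial in the input size. This proves (b).
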